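\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cplx}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\ER}{\mathcal{E}_{\mathcal{R}}}
\newcommand{\Ot}{\tilde{\Omega}}

\begin{document}

\title[Runge embeddings of increasing unions]{Runge embeddings of increasing unions of Stein manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Runge embedding; Stein manifold; density property; composition operator}
\subjclass[2020]{Primary: 32E30, 32Q28, 32Q40, 32M17}

\begin{abstract}
We give a short proof of the theorem of Gorai and Paul on Runge embeddings of an increasing union of Stein manifolds into a Stein manifold with the density property, including its approximation statement. A holomorphic map between Stein manifolds of equal dimension is a Runge embedding exactly when the pullback of holomorphic functions has dense range. This amounts to countably many open conditions on the map, and we meet one of them at each stage of the union. Injectivity and the Runge property of the limit then come from a single inequality. The passage to the limit needs no Hurwitz theorem, no convergence of image domains and no holomorphic convexity.
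\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The embedding theorem of Remmert \cite{Remmert}, Narasimhan \cite{Narasimhan} and Bishop \cite{Bishop} realizes every $n$-dimensional Stein manifold as a closed submanifold of $\cplx^{2n+1}$. There is no such general theorem when the target also has dimension $n$, and one is led to ask: {\em Which Stein manifolds are biholomorphic to Runge domains in $\cplx^n$, or in another Stein manifold with many automorphisms?} Gorai and Paul \cite{GoraiPaul} recently found a sufficient condition in terms of isotopies. The aim of this note is to give a simpler proof of their theorem.

We follow the notation of \cite{GoraiPaul}. All manifolds are second countable, and all spaces of maps carry the topology of locally uniform convergence. We write $\hol(M)$ for the space of holomorphic functions on a complex manifold $M$. An open set $U\subset M$ is {\em Runge in $M$} if $\hol(M)|_U$ is dense in $\hol(U)$. When $\dim M=\dim N$, a {\em Runge embedding} of $M$ into $N$ is an element of
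\[
\ER(M,N)=\{F:M\to N \text{ injective and holomorphic, with $F(M)$ Runge in $N$}\}.
\]
For an open set $\Omega\subset M$, let $\overline{\ER(M,N)}|_{\Omega}$ be the set of injective holomorphic maps $\Omega\to N$ that are locally uniform limits on $\Omega$ of elements of $\ER(M,N)$. Following Varolin \cite{Varolin}, we say that a complex manifold has the {\em density property} if its $\cplx$-complete holomorphic vector fields generate a dense Lie subalgebra of all its holomorphic vector fields. The basic example is $\cplx^n$, $n\geq2$ (Anders\'en--Lempert \cite{AndersenLempert}); many others are listed in \cite{ForstnericKutzschebauch}.

\begin{theorem}[{Gorai--Paul \cite[Theorem~1.1]{GoraiPaul}}]\label{thm-main}
Let $X$ and $W$ be Stein manifolds of dimension $n\geq 2$, where $W$ has the density property. Let $\Omega_1\subset\Omega_2\subset\cdots$ be non-empty connected Stein open sets with union $X$, and suppose that $\ER(\Omega_1,W)\neq\emptyset$. Suppose that each $\Omega_j$ carries injective holomorphic maps $H_{j,t}:\Omega_j\to\Omega_j$, $t\in[0,1]$, with $H_{j,t}(z)$ continuous in $(t,z)$, such that
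\begin{itemize}
\item[(i)] $H_{j,0}$ is the identity;
\item[(ii)] $H_{j,t}(\Omega_j)$ is Runge in $\Omega_j$ for all $t\in[0,1]$;
\item[(iii)] $H_{j,1}$ is the restriction of a map $\tilde H_{j,1}\in\ER(\Omega_{j+1},\Omega_j)$.
\end{itemize}
Then $\ER(X,W)\neq\emptyset$, and
\[
\ER(\Omega_s,W)\subset\overline{\ER(X,W)}|_{\Omega_s}\quad\text{for all } s\geq1.
\]
\end{theorem}

Among the consequences drawn in \cite{GoraiPaul} is the existence of univalent $\cplx^n$-valued solutions of the Loewner PDE on every complete hyperbolic Runge domain in $\cplx^n$.

In theorems of this kind the embedding is a limit $\Psi$ of embeddings $F_j$ of larger and larger pieces of $X$. One must then show that $\Psi$ is injective and that its image is Runge. The earlier proofs treat these as two separate problems, and solve the second by following the images of the $F_j$ in the target. Arosio, Bracci and Wold \cite[Theorem~3.4]{ArosioBracciWold}, for unions of copies of starlike domains, use Hurwitz's theorem and carry two families of inclusions between images of Runge subdomains through the induction. Forstneri\v c and Wold \cite[Theorem~1.1]{ForstnericWold}, for total spaces of normal bundles, use the stability of holomorphic convexity of strongly pseudoconvex domains. Gorai and Paul first prove that compact subsets of a limit image eventually lie in the approximating images, and deduce a Hurwitz theorem for manifolds \cite[Lemmas~2.8 and~2.9]{GoraiPaul}. They then apply the Oka--Weil theorem to an $\hol(X)$-convex exhaustion, and interlace its images under $\Psi$ and under the $F_j$ \cite[Theorem~3.3]{GoraiPaul}.

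Our proof dispenses with all of these tools by working with functions on $X$ instead of subsets of $W$. It has three steps.
\begin{itemize}
\item[(a)] A holomorphic map $\Psi:X\to W$ is a Runge embedding as soon as the functions $g\circ\Psi$, $g\in\hol(W)$, are dense in $\hol(X)$. Injectivity need not be known beforehand (Lemma~\ref{lem-dense}).
\item[(b)] By the Anders\'en--Lempert theorem, Runge embeddings of $\Omega_j$ are limits of Runge embeddings of $\Omega_{j+1}$ (Proposition~\ref{prop-step}).
\item[(c)] At stage $j$ we approximate a single test function $f_j\in\hol(X)$, on a compact set, by a function $g_j\circ F_j$. All later changes of $F_j$ are kept so small that $g_j\circ\Psi$ still approximates $f_j$ there. Then (a) applies to $\Psi$ (Theorem~\ref{thm-union}).
\end{itemize}

Step (b) is not new. It is \cite[Proposition~3.1]{GoraiPaul}, and its device of compressing the source and undoing the compression by an automorphism of the target appears in \cite[Lemma~2.1]{ForstnericWold}. We prove it in full, by the same idea. The elementary fact (a) is familiar in the theory of composition operators; compare Zaj\k{a}c \cite[Proposition~3.1]{Zajac}. Meeting countably many open conditions in turn is the usual way of constructing universal functions \cite{GrosseErdmann}, and the scheme of successive approximation is that of the abstract Mittag-Leffler theorem (see \cite{DixonEsterle}). The contribution of this note is to combine them in (c), which replaces the longest part of the proof in \cite{GoraiPaul}.

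Step (a) and the two classical results that we quote are in Section~\ref{sec-prelims}. Steps (b) and (c) are in Section~\ref{sec-main}. No result of \cite{GoraiPaul} is assumed.

\section{Preliminaries}\label{sec-prelims}

Both of the following results are also used in \cite{GoraiPaul}. The first is already implicit in the definition of $\ER(M,N)$.

\begin{result}[{see \cite[Ch.~I, Theorem~2.14]{Range}}]\label{res-injective}
An injective holomorphic map between complex manifolds of equal dimension is a biholomorphism onto an open set.
\end{result}

The second is the Anders\'en--Lempert theorem \cite{AndersenLempert}, as developed by Forstneri\v c and Rosay \cite{ForstnericRosay} and by Varolin \cite{Varolin}. The density property enters the proof only through it.

\begin{result}[{\cite[Theorem~1.3]{ForstnericKutzschebauch}}]\label{res-AL}
Let $U$ be a domain in a Stein manifold $W$ with the density property. Let $\Phi_t:U\to W$, $t\in[0,1]$, be a continuous isotopy of injective holomorphic maps such that $\Phi_0$ is the inclusion and every $\Phi_t(U)$ is Stein and Runge in $W$. Then $\Phi_1$ is a locally uniform limit on $U$ of holomorphic automorphisms of $W$.
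\end{result}

For a holomorphic map $F:M\to N$, let $F^*:\hol(N)\to\hol(M)$ be the continuous map $g\mapsto g\circ F$. Recall that, by definition, the holomorphic functions on a Stein manifold separate its points.

\begin{lemma}\label{lem-dense}
Let $F:M\to N$ be a holomorphic map between complex manifolds of equal dimension. If $F\in\ER(M,N)$, then $F^*$ has dense range. The converse holds if $\hol(M)$ separates the points of $M$. In particular, a composition of Runge embeddings between Stein manifolds is a Runge embedding.
\end{lemma}

\begin{proof}
If $F$ is injective, then by Result~\ref{res-injective} the map $h\mapsto h\circ F$ is a homeomorphism $\hol(F(M))\to\hol(M)$, and it takes $\hol(N)|_{F(M)}$ onto the range of $F^*$. So an injective $F$ has Runge image if and only if $F^*$ has dense range.

Now suppose only that $F^*$ has dense range, and let $F(x)=F(y)$. Every function $g\circ F$, and hence by density every function in $\hol(M)$, has the same value at $x$ and $y$. If $\hol(M)$ separates points, then $x=y$. Thus $F$ is injective, and the converse follows.

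For the last assertion, note that $(F\circ G)^*=G^*\circ F^*$ and that a composition of continuous maps with dense range has dense range.
\end{proof}

\section{Runge embeddings by approximation}\label{sec-main}

\subsection{Approximation by embeddings of the next domain}

\begin{proposition}\label{prop-step}
Let $\Omega\subset\Ot$ be Stein domains in a complex manifold, and let $W$ be a Stein manifold of the same dimension with the density property. Let $H_t\in\ER(\Omega,\Omega)$, $t\in[0,1]$, be a continuous isotopy such that $H_0$ is the identity and $H_1$ is the restriction of a map $\tilde H_1\in\ER(\Ot,\Omega)$. Then $\ER(\Omega,W)\subset\overline{\ER(\Ot,W)}|_{\Omega}$.
\end{proposition}

\begin{proof}
Let $F\in\ER(\Omega,W)$ and put $G_t=F\circ H_t$. Each domain $G_t(\Omega)$ is Runge in $W$ by Lemma~\ref{lem-dense}, and is Stein because it is biholomorphic to $\Omega$. So Result~\ref{res-AL} applies to $\Phi_t=G_{1-t}\circ G_1^{-1}$ on $U=G_1(\Omega)$. It gives automorphisms $A_k$ of $W$ that converge to $F\circ G_1^{-1}$ locally uniformly on $U$. The maps $A_k\circ F\circ\tilde H_1$ belong to $\ER(\Ot,W)$, again by Lemma~\ref{lem-dense}. On $\Omega$ they equal $A_k\circ G_1$, which converges to $F$ locally uniformly.
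\end{proof}

\subsection{Passage to the increasing union}

The next theorem uses nothing about $W$ except its dimension.

\begin{theorem}\label{thm-union}
Let $X$ and $W$ be complex manifolds of equal dimension such that $\hol(X)$ separates the points of $X$. Let $\Omega_1\subset\Omega_2\subset\cdots$ be non-empty open sets with union $X$, and suppose that
\begin{equation}\label{eq-step}
\ER(\Omega_j,W)\subset\overline{\ER(\Omega_{j+1},W)}|_{\Omega_j}\quad\text{for all } j\geq1.
\end{equation}
Then $\ER(\Omega_s,W)\subset\overline{\ER(X,W)}|_{\Omega_s}$ for all $s\geq1$.
\end{theorem}

\begin{proof}
After discarding the first $s-1$ sets we may assume $s=1$. Fix a complete metric $d$ inducing the topology of $W$. Given $F_1\in\ER(\Omega_1,W)$, a compact set $K_1\subset\Omega_1$ and $\delta_0>0$, we must find $\Psi\in\ER(X,W)$ with $d(\Psi,F_1)<\delta_0$ on $K_1$.

Extend $K_1$ to an increasing sequence of compact sets $K_j\subset\Omega_j$ whose interiors cover $X$. (Take any compact sets $L_1,L_2,\dots$ whose interiors cover $X$, and for $j\geq2$ let $K_j$ be the union of $K_1$ and those $L_i$, $i\leq j$, that lie in $\Omega_j$.) As a subspace of the separable metrizable space of continuous functions on $X$, the space $\hol(X)$ has a countable dense subset $S$. Let $f_1,f_2,\dots$ be a sequence in $S$ in which each element of $S$ occurs infinitely often.

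Suppose that $F_j\in\ER(\Omega_j,W)$ and $\delta_{j-1}>0$ have been chosen. By Lemma~\ref{lem-dense} there is $g_j\in\hol(W)$ with $|g_j\circ F_j-f_j|<1/j$ on $K_j$. In other words, the compact graph of $F_j|_{K_j}$ lies in the open set $\{(x,w)\in X\times W:|g_j(w)-f_j(x)|<1/j\}$. Hence there is $\delta_j\in(0,\delta_{j-1}/2]$ such that
\begin{equation}\label{eq-open}
|g_j(w)-f_j(x)|<1/j\quad\text{whenever } x\in K_j \text{ and } d(w,F_j(x))\leq\delta_j.
\end{equation}
By \eqref{eq-step}, choose $F_{j+1}\in\ER(\Omega_{j+1},W)$ with $d(F_{j+1},F_j)\leq\delta_j/2$ on $K_j$. This completes the inductive step.

For $k>j$ we have $d(F_k,F_j)\leq\sum_{i\geq j}\delta_i/2\leq\delta_j$ on $K_j$. Since $\delta_j\to0$ and $d$ is complete, the maps $F_k$ converge locally uniformly to a holomorphic map $\Psi:X\to W$, and $d(\Psi,F_j)\leq\delta_j$ on $K_j$. In particular $d(\Psi,F_1)<\delta_0$ on $K_1$. Taking $w=\Psi(x)$ in \eqref{eq-open}, we get
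\[
|g_j\circ\Psi-f_j|<1/j\quad\text{on } K_j,\ \text{ for all } j\geq1.
\]
Given $f\in S$, let $j\to\infty$ through the indices with $f_j=f$. Then $g_j\circ\Psi\to f$ locally uniformly on $X$. So $\Psi^*$ has dense range, and $\Psi\in\ER(X,W)$ by Lemma~\ref{lem-dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By (i)--(iii), Proposition~\ref{prop-step} applies to each pair $\Omega_j\subset\Omega_{j+1}$ and gives \eqref{eq-step}. Since $X$ is Stein, Theorem~\ref{thm-union} gives $\ER(\Omega_s,W)\subset\overline{\ER(X,W)}|_{\Omega_s}$ for all $s$. For $s=1$ the left side is non-empty, so $\ER(X,W)\neq\emptyset$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-union} contains \cite[Theorem~3.3]{GoraiPaul}, in which $X$ and $W$ are Stein and the sets $\Omega_j$ are connected. It can therefore replace that theorem in the other applications made of it in \cite{GoraiPaul}.
\end{remark}

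\end{document}
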